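\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sub}{\operatorname{\mathbf{Sub}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bV}{\mathbf{V}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{con}{Subnormalizer Conjecture}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{corl}[thml]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Subnormalizer Conjecture on $p$-sections]{The Subnormalizer Conjecture on $p$-sections for the covering groups of symmetric and alternating groups}
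\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symmetric group or one of its double covers, $H$ any subgroup and $p$ any prime. We show that the character tables of $G$ and $H$ agree, up to row signs and zero rows, on the elements of $H$ whose $p$-part has a single fixed point on $G/H$. We obtain a strong form of the Subnormalizer Conjecture, valid on whole $p$-sections and compatible with blocks, for these groups and for all covering groups of the alternating groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and $p$ is a prime. For a subset $Y$ of a group $G$, let $\Irr^Y(G)$ be the set of irreducible characters that are not identically zero on $Y$. The \textbf{subnormalizer} $\Sub_G(x)$ of $x\in G$ is the subgroup generated by all $g$ such that $\langle x\rangle$ is subnormal in $\langle x,g\rangle$. Moret\'o and Rizo have proposed that it controls the character values at $x$ (see \cite{Mo,MM}).

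\begin{con}
If $x\in G$ is a $p$-element, then there is a bijection $\Irr^{\{x\}}(G)\to\Irr^{\{x\}}(\Sub_G(x))$ that preserves $\chi(1)_p$ and the field $\mathbb{Q}(\chi(x))$.
\end{con}

The \emph{strong} form asks that $\chi(x)$ be preserved up to sign. When $x$ is \emph{picky}, that is, contained in only one Sylow $p$-subgroup $P$, we have $\Sub_G(x)=\bN_G(P)$, and the statement is called the Picky Conjecture. Moret\'o \cite{Mo} has also proposed a global Picky Conjecture, with one bijection for all picky elements of $P$, and versions involving $p$-sections.

Cases of these conjectures are known for $p$-solvable groups \cite{MNR,So} and groups of Lie type \cite{Ma}. The closest work to ours is that of Mart\'inez Madrid \cite{MM}. He proved the strong global Picky Conjecture for $\Sy_n$, and the strong Subnormalizer Conjecture for $\Sy_n$ when $p=2$, one element at a time.

We treat all primes, include the projective characters, and obtain a single bijection, with a single sign for each character, on a union of $p$-sections. For $H\le G$ put
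\[
\cY(G,H)=\{g\in G\mid \Sub_G(g_p)\le H\},
\]
where $g_p$ is the $p$-part of $g$. By Lemma \ref{fix}, this is the set of $g\in H$ such that $g_p$ has exactly one fixed point on $G/H$.

\begin{thml}\label{A}
Let $G$ be $\Sy_n$, $\Al_n$, a double cover of one of these groups, or an exceptional covering group of $\Al_6$ or $\Al_7$. Let $p$ be any prime, $x\in G$ a $p$-element, $H=\Sub_G(x)$ and $Y=\cY(G,H)$. Then there are a bijection
\[
\Gamma:\Irr^Y(G)\to\Irr^Y(H)
\]
and signs $\varepsilon_\chi$ such that, for every $\chi\in\Irr^Y(G)$,
\begin{itemize}
\item[(I)] $\Gamma(\chi)(1)_p=\chi(1)_p$;
\item[(II)] $\Gamma(\chi)(g)=\varepsilon_\chi\chi(g)$ for all $g\in Y$.
\end{itemize}
\end{thml}

Since $x\in Y$, this contains the strong Subnormalizer Conjecture for $G$. For picky $x$ it contains the strong global Picky Conjecture. In particular it contains both main theorems of \cite{MM}. Our second result removes every hypothesis on $H$.

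\begin{thml}\label{B}
Let $G$ be $\Sy_n$ or a double cover of $\Sy_n$, let $p$ be any prime and let $H$ be any subgroup of $G$. Then the conclusion of Theorem \ref{A} holds for $(G,H)$. If $H$ is not contained in $G_0=\ker(\sgn)$, it also holds for $(G_0,H\cap G_0)$.
\end{thml}

The condition on $g_p$ cannot be replaced by the same condition on $g$. An element of type $(3,3,2,2)$ fixes one point of $\Sy_{10}/(\Sy_6\times\Sy_4)$, and $9\cdot5=45$ irreducible characters of $\Sy_6\times\Sy_4$ are nonzero on it, whereas $|\Irr(\Sy_{10})|=42$. We do not treat subgroups of $G_0$ outside the scope of Theorem \ref{B}; they are never subnormalizers of $p$-elements.

\begin{corl}\label{C}
In Theorems \ref{A} and \ref{B}, the generalized decomposition numbers of $\chi$ and $\Gamma(\chi)$ at each $p$-element of $Y$ differ by the factor $\varepsilon_\chi$. The $p$-block of $\Gamma(\chi)$ induces to that of $\chi$, and the two blocks have a common defect group. In particular, $\Gamma$ preserves heights.
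\end{corl}

The proof compares $\Sy_n$ with direct and wreath products by means of cores and quotients, as \cite{MM} does for $p=2$. For ordinary characters with empty core, the correspondence in Lemma \ref{wreath} is an isometry of Rouquier \cite{R}, whose effect on values was found by Evseev \cite{E}. Related isometries for spin blocks appear in \cite{BG,L}. Here we use Sergeev's algebra to handle ordinary and spin characters together, and we keep track of the irrational values through their supports. The McKay theorem \cite{CS} is used once, in Lemma \ref{cycle}.

Section \ref{prel} collects the background, and Section \ref{over} describes the subgroups $H\le\Sy_n$ with $\cY(\Sy_n,H)\neq\varnothing$. The correspondences are constructed in Section \ref{match}, and the main results are proved in Section \ref{main}.

\section{Preliminaries}\label{prel}

\subsection{Subnormalizers and fixed points}

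The next lemma reformulates known facts (compare \cite{Ma,Mo}).

\begin{lem}\label{fix}
Let $H\le G$ and $Y=\cY(G,H)$.
\begin{itemize}
\item[(i)] A $p$-element $x$ lies in $Y$ if and only if $H$ is its only fixed point on $G/H$.
\item[(ii)] $Y\subseteq H$. If $g\in Y$ and $g^t\in H$, then $t\in H$. In particular $\bC_G(g)\le H$.
\item[(iii)] If $Y\ne\varnothing$, then $H$ contains a Sylow $p$-normalizer of $G$. If $H\le M\le G$, then $Y\subseteq\cY(G,M)\cap\cY(M,H)$.
\end{itemize}
\end{lem}

\begin{proof}
If $H$ is the only fixed point of $x$, then it is the only fixed point of each term of a subnormal series starting at $\langle x\rangle$. So $\Sub_G(x)\le H$.

Conversely, let $\Sub_G(x)\le H$. For every Sylow $p$-subgroup $P\ni x$, the group $\langle x\rangle$ is subnormal in $\bN_G(P)$, so $\bN_G(P)\le H$. If $x^t\in H$, choose $h\in H$ with $x^{th}\in P$. Then $P^{(th)^{-1}}$ contains $x$, so it lies in $H$ and equals $P^{h'}$ for some $h'\in H$. Thus $h'th\in\bN_G(P)$ and $t\in H$. This proves (i), and (ii) and (iii) follow.
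\end{proof}

In particular, subnormalizers of $p$-elements in a central extension are the preimages of the subnormalizers of their images. The same holds for the sets $\cY(G,H)$. Also, if $n\ge2$ and $\cY(\Sy_n,H)\ne\varnothing$, then $H$ contains an odd permutation (use the Frattini argument when $p$ is odd).

\subsection{Ordinary and spin characters}\label{super}

We treat two cases in parallel. Fix a double cover of $\Sy_n$, given for all $n$ by one of Schur's presentations, with central involution $z$. Let $H\le\Sy_n$.

In the \emph{ordinary case}, put $\hat H=H$ and $\cA(H)=\mathbb CH$, a purely even superalgebra. In the \emph{spin case}, let $\hat H$ be the preimage of $H$ in the double cover and put $\cA(H)=\cC_n\rtimes H$. Here $H$ is even, and it permutes the odd generators $c_1,\dots,c_n$ of the Clifford superalgebra $\cC_n$. We write $\hat g$ for a lift of $g$ and $\hat H_0$ for the kernel of $\sgn$ on $\hat H$. \emph{In the spin case, only characters that are nontrivial on $z$ are considered.}

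We use the theory of semisimple superalgebras in \cite[Chapter 12]{K}. Let $\cS(H)$ be the set of simple $\cA(H)$-supermodules, up to isomorphism and parity change. Put $\delta(V)=0$ or $1$ according as $V$ has type $\mathsf M$ or $\mathsf Q$. In the ordinary case let $\zeta_V(g)=\tr(g,V)$. In the spin case let $\zeta_V(g)=0$ if $g$ has even order, and otherwise
\[
\zeta_V(g)=2^{-(\delta(V)+\ell(g))/2}\tr(g,V),
\]
where $\ell(g)$ is the number of cycles of $g$, including fixed points. The \emph{defect} of $V$ is $d(V)=\nu_p(|H|/\zeta_V(1))$, with $\nu_p(\sqrt2)=\nu_p(2)/2$.

We attach to $V$ an operator $J_V$. In the ordinary case it is an involution with $J_Vg=\sgn(g)gJ_V$ if $V\cong V\otimes\sgn$, and it is zero otherwise. In the spin case it is the parity operator if $\delta(V)=0$, and an odd involution commuting with $\cA(H)$ if $\delta(V)=1$. Put $\tau_V(b)=\tr(J_Vb)$. The \emph{support} of $V$ is the set of $g\in H$ such that $\tau_V$ is nonzero on $\mathbb Cg$ (ordinary case) or on $\cC_ng$ (spin case). It is a union of classes, and it is nonempty if $J_V\neq0$. We call $V$ \emph{critical for $g$} if its support is the $H$-class of $g$.

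In the spin case, $\tau_V$ spans the space of linear forms on the simple component of $V$ that satisfy $\tau(bb')=(-1)^{|b||b'|}\tau(b'b)$. So $\tau$ is multiplicative, up to a scalar, on tensor products. In both cases we obtain:
\begin{itemize}
\item[(P)] If $H_i\le\Sy_{n_i}$, then $\cS(H_1\times H_2)=\cS(H_1)\times\cS(H_2)$. Under this identification $\zeta$ and supports multiply, $d$ adds, and $\delta$ adds modulo $2$.
\end{itemize}

To return to spin characters, grade $\mathcal T(H)=\mathbb C\hat H/(z+1)$ by sign. There is an isomorphism $\cA(\Sy_n)\cong\mathcal T(\Sy_n)\otimes\cC_n$ which is the identity on $\cC_n$ and sends $g$ to $\hat g\otimes b_g$, where $b_{(i,j)}$ is a multiple of $c_i-c_j$ (see \cite[Chapter 13]{K} or \cite{WW}). It restricts to $\cA(H)\cong\mathcal T(H)\otimes\cC_n$. The form $\tau$ of $\cC_n$ vanishes on all monomials except $c_1\cdots c_n$. An $l$-cycle of $g$ contributes to $b_g$ a factor of parity $l-1$ in its own generators. Hence
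\begin{equation}\label{odd}
\tau_V(c_1^{k_1}\cdots c_n^{k_n}g)\neq0\ \Longrightarrow\ \textstyle\sum_{i\in\gamma}k_i\text{ is odd for each cycle $\gamma$ of $g$}.
\end{equation}

Suppose that $H$ contains an odd permutation. In the ordinary case let $\chi$ be the character of $V$. In the spin case, the isomorphism above makes $\cS(H)$ correspond bijectively to the sets $\{\chi,\chi\sgn\}$ of irreducible characters of $\hat H$, and $\chi=\chi\sgn$ if and only if $\delta(V)\equiv n\pmod2$. For $g$ of odd order,
\begin{equation}\label{const}
\chi(\hat g)=C\,\zeta_V(g),\quad\text{where $C\ne0$ depends only on $n$, $\hat g$ and $\delta(V)$}.
\end{equation}
Indeed, $b_g$ has nonzero trace on the simple $\cC_n$-supermodule, because $g$ has trace $2^{\ell(g)}$ on $\cC_n$.

If $\chi=\chi\sgn$, let $\theta_V$ be the difference of the two constituents of $\chi$ on $\hat H_0$, extended by zero to $\hat H$. Otherwise let $\theta_V=0$ in the ordinary case and $\theta_V=(\chi-\chi\sgn)/\sqrt2$ in the spin case. Up to a scalar, $\theta_V$ is the form $\tau$ on $\mathbb CH$ or on $\mathcal T(H)$. So the support of $V$ is $\{g\mid\theta_V(\hat g)\ne0\}$. The nonzero $\theta_V$ are orthonormal, which gives
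\begin{equation}\label{crit}
|\theta_V(\hat g)|^2\le|\bC_H(g)|,\quad\text{with equality exactly when $V$ is critical for $g$}.
\end{equation}
Two functions $\theta_V$ supported on the same class are proportional, so at most one $V$ is critical for a given $g$.

\subsection{Cores and quotients}

We recall the results of Frobenius, Schur and Sergeev from \cite{JK,HH,WW}. The modules $V^\lambda\in\cS(\Sy_n)$ are indexed by the \emph{labels} $\lambda$ of $n$: partitions in the ordinary case, and strict partitions in the spin case. We write $\zeta^\lambda$ and $d(\lambda)$. In the spin case $\delta(V^\lambda)\equiv\ell(\lambda)\pmod 2$, and our normalization is the one in which Schur's $Q$-function is
\[
Q_\lambda=\sum_\rho2^{(\ell(\lambda)+\ell(\rho))/2}z_\rho^{-1}\zeta^\lambda(\rho)p_\rho .
\]
The two lifts of an even permutation of even order are conjugate in the double cover.

Call a cycle type $\alpha$, or an element of that type, \emph{special} if its parts are distinct and, in the ordinary case, odd. Let $[\alpha]$ be the self-conjugate partition with diagonal hook lengths $\alpha$ in the ordinary case, and let $[\alpha]=\alpha$ in the spin case. Then $V^{[\alpha]}$ is critical for the elements of type $\alpha$, and these are the only modules in $\cS(\Sy_n)$ with nonempty support.

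Fix a power $q>1$ of $p$. A label $\lambda$ has a $q$-core $\kappa$ and a $q$-quotient. In the spin case with $p$ odd we mean the bar core and bar quotient \cite{MO,O}. Let $E$ be the set of labels of $q$ with empty core. It consists of the hooks in the ordinary case, and of the $(q-i,i)$ with $0\le i<q/2$ in the spin case. We index the quotient as $(\lambda^e)_{e\in E}$, in such a way that the quotient of $e$ is $(1)$ in position $e$. The component $\lambda^e$ is an ordinary label if $\delta(V^e)=0$ and a spin label if $\delta(V^e)=1$.

In the spin case with $p=2$ we use the following convention: $E=\{(q)\}$, the core $\kappa$ consists of the parts of $\lambda$ not divisible by $q$, and the other parts form $q\lambda^{(q)}$. In all cases the \emph{weight} of $\lambda$ is $w=\sum_e|\lambda^e|$.

\begin{lem}\label{quot}
\begin{itemize}
\item[(i)] Labels correspond bijectively to pairs consisting of a core and a quotient, and $|\lambda|=|\kappa|+qw$. In the ordinary case the conjugate $\lambda'$ has core $\kappa'$, and $(\lambda')^{e'}=(\lambda^e)'$. In the spin case $\ell(\lambda)\equiv\ell(\kappa)+\ell(\lambda^{(q)})\pmod2$.
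\item[(ii)] $d(\lambda)=d(\kappa)+\sum_e\bigl(|\lambda^e|\,d(e)+d(\lambda^e)\bigr)$.
\item[(iii)] Let $q\rho\cup\pi$ be special, with $\rho\neq\varnothing$ and no part of $\pi$ divisible by $q$. Then $[q\rho\cup\pi]$ has the same core and quotient as $[\pi]$, except that its component in position $[(q)]$ is $[\rho]$ instead of $\varnothing$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is standard \cite{JK,O}, and obvious under our convention for $p=2$. Part (iii) is immediate in the spin case. In the ordinary case, a diagonal hook of length $2b+1$ is a bead at $b$ and a gap at $-b-1$ in the set $\{\lambda_i-i\}$. These lie on the middle runner of the abacus exactly when $q$ divides $2b+1$, which gives (iii).

For (ii), first exclude the spin case with $p=2$. By the hook and bar length formulas, $d(\lambda)=\sum_{j\ge1}w_j(\lambda)$, where $w_j(\lambda)$ is the number of hook or bar lengths divisible by $p^j$, that is, the $p^j$-weight. The lengths divisible by $q$ are $q$ times those of the quotient, so the terms with $p^j>q$ add up to $\sum_ed(\lambda^e)$. For $p^j\le q$, the labels $\lambda$ and $\kappa$ have the same $p^j$-core, so $w_j(\lambda)=w_j(\kappa)+wq/p^j$. Hence $d(\lambda)=d(\kappa)+w\nu_p(q!)+\sum_ed(\lambda^e)$, and in particular $d(e)=\nu_p(q!)$.

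In the remaining case, Schur's degree formula gives
\[
d(\lambda)=\sum_i\nu_2(\lambda_i!)+\sum_{i<j}\nu_2\Bigl(\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}\Bigr)-\frac{|\lambda|-\ell(\lambda)}2 .
\]
A pair in which just one part is divisible by $q$ contributes $0$, and $\nu_2((qm)!)=m(q-1)+\nu_2(m!)$. So $d(\lambda)=d(\kappa)+w(q-1)/2+d(\lambda^{(q)})$, and $d((q))=(q-1)/2$.
\end{proof}

For the rest of this subsection exclude the spin case with $p=2$, and in the spin case let all cycle lengths be odd. The rules of Murnaghan--Nakayama and Morris read
\[
\zeta^\lambda((l)\cup\pi)=\sum_\nu m_l(\lambda,\nu)\zeta^\nu(\pi).
\]
Here $\nu$ arises from $\lambda$ by removing an $l$-hook or $l$-bar. If its leg length is $h$, then $m_l(\lambda,\nu)=(-1)^h$, multiplied in the spin case by $\sqrt2$ when $\ell(\lambda)\equiv\ell(\nu)\pmod2$. Write $m_\rho$ for the coefficient obtained by applying the rule to all parts of $\rho$ in turn. Then $m_\rho(\lambda,\varnothing)=\zeta^\lambda(\rho)$ and $m_\rho(\lambda,(1))=\zeta^\lambda(\rho\cup(1))$.

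Removing a $ql$-hook or bar from $\lambda$ amounts to removing an $l$-hook or bar from one component $\lambda^e$. Moreover, there are signs $s_\lambda$, with $s_\varnothing=1$, such that the two values of $(-1)^h$ differ by the factor $s_\lambda s_\nu$ (Morris and Olsson \cite{MO}; see also \cite{BG}). Thus $m_{ql}(\lambda,\nu)=s_\lambda s_\nu t_e\,m_l(\lambda^e,\nu^e)$, where $t_e=\sqrt2$ for a spin label $e\ne(q)$ and $t_e=1$ otherwise. In particular $\zeta^e(u)=s_et_e$ for a $q$-cycle $u$. Iterating, we get
\begin{equation}\label{iter}
\zeta^\lambda(q\rho\cup\pi)=s_\lambda\sum_\nu s_\nu\zeta^\nu(\pi)\sum_{(\rho_e)}\ \prod_{e\in E}\bigl(s_e\zeta^e(u)\bigr)^{\ell(\rho_e)}m_{\rho_e}(\lambda^e,\nu^e).
\end{equation}
Here $\nu$ runs over the labels of $|\pi|$ with core $\kappa$, and $(\rho_e)$ runs over the ways of assigning each part of $\rho$ to an element of $E$.

\subsection{Wreath products}

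Let $K\le\Sy_q$ and $L\le\Sy_a$ with $q,a>1$, and regard $K\wr L$ as a subgroup of $\Sy_{qa}$. Let $g\in K\wr L$ have image $\sigma\in L$. If $\gamma$ is a cycle of $\sigma$ of length $l$, the \emph{cycle product} $g_\gamma\in K$ is the restriction of $g^l$ to a block in $\gamma$. It is defined up to conjugacy. We call $g$ \emph{almost cyclic} if all cycle products are $q$-cycles, apart from at most one, which belongs to a fixed block. That block is then called \emph{exceptional}.

For a tuple $\bV=(V_1,\dots,V_a)\in\cS(K)^a$, let $L_\bV$ be its stabilizer in $L$, and let $L^V$ be the group induced by $L_\bV$ on $\{i\mid V_i=V\}$.

\begin{lem}\label{wr}
Each $W\in\cS(K\wr L)$ lies over one $L$-orbit of tuples $\bV$, and $\zeta_W(g)=0$ unless $\sigma$ fixes a tuple in this orbit. Suppose that $L_\bV=\prod_VL^V$. Then the modules $W$ over $\bV$ correspond bijectively to the families $D_V\in\cS(L^V)$, where $D_V$ is ordinary if $\delta(V)=0$ and spin if $\delta(V)=1$. Moreover:
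\begin{itemize}
\item[(i)] $\delta(W)\equiv\sum_V\delta(D_V)$ and $d(W)=\sum_id(V_i)+\sum_Vd(D_V)$. In the ordinary case, tensoring $W$ with $\sgn$ tensors each $V_i$ with $\sgn$ and each $D_V$ with $\sgn^q$.
\item[(ii)] For all $g$ (of odd order, in the spin case),
\[
\zeta_W(g)=\sum\ \prod_\gamma\zeta_{V_\gamma}(g_\gamma)\prod_V\zeta_{D_V}(\sigma_V).
\]
The sum is over the $\sigma$-fixed tuples in the orbit, with the $D_V$ transported by conjugation. Here $V_\gamma$ is the entry on $\gamma$, and $\sigma_V$ is the restriction of $\sigma$ to the positions of $V$.
\item[(iii)] Let $g$ be special and almost cyclic. Suppose that the entries of $\bV$ at the non-exceptional blocks all equal $V$, with $\delta(V)=1$ in the spin case. If each $V_\gamma$ is critical for $g_\gamma$ and $D_V$ is critical for $\sigma_V$, then $W$ is critical for $g$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\cA(K\wr L)=\cA(K)^{\otimes a}\rtimes L$. The simple component of $\cA(K)$ belonging to $V_i$ is $\operatorname{End}(U_i)\otimes\cC_{\delta(V_i)}$, where $U_i$ is $V_i$ in type $\mathsf M$ and the even part of $V_i$ in type $\mathsf Q$. So the part of $\cA(K\wr L_\bV)$ over $\bV$ is
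\[
\operatorname{End}(U_1\otimes\dots\otimes U_a)\otimes(\cC\rtimes L_\bV),
\]
where $\cC$ has one Clifford generator for each entry of type $\mathsf Q$. By Clifford theory, the modules $W$ are induced from the modules $U_1\otimes\dots\otimes U_a\otimes D$, with $D$ simple for $\cC\rtimes L_\bV$, and $W$ has the type of $D$. By (P), $D$ is a family $(D_V)$.

If $\sigma\in L_\bV$, the trace of $g$ on the inducing module is $\tr(\sigma,D)\prod_\gamma\tr(g_\gamma,U_\gamma)$. In the spin case no signs occur, because the cycles of $\sigma$ have odd length. Since $\ell(g)=\sum_\gamma\ell(g_\gamma)$ and $\tr(h,U_i)=2^{-\delta(V_i)}\tr(h,V_i)$ for $h\in K$, we get (ii). Taking $g=1$ gives the defect. The last claim of (i) holds because $(h_1,\dots,h_a)\sigma$ has sign $\sgn(\sigma)^q\prod\sgn(h_i)$.

In (iii), $J_W$ is induced from the operator $J$ of the inducing module. So it is enough to show that the latter module is critical. By (P) we may assume that all entries equal $V$. Let $h=(h_1,\dots,h_a)\sigma'$ lie in the support. It suffices to show that $\sigma'$ is in the support of $D$ and that all cycle products $h_\gamma$ are in the support of $V$, for then $h$ is conjugate to $g$.

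In the ordinary case $q$ is odd and $J=J_V^{\otimes a}\otimes J_D$. So $\tau_D(\sigma')\ne0$. Hence the cycles of $\sigma'$ have odd length, and $\tau(h)=\pm\tau_D(\sigma')\prod_\gamma\tau_V(h_\gamma)$, as required.

In the spin case $J=1\otimes J_D$. Let homogeneous elements $w_i\in\cC_qh_i$ act on $V$ as $\beta_i\otimes c_1^{k_i}$. Then
\[
\tau\bigl((w_1\otimes\dots\otimes w_a)\sigma'\bigr)=\pm\tau_D(c_1^{k_1}\cdots c_a^{k_a}\sigma')\prod_\gamma\tr(\beta_\gamma),
\]
where $\beta_\gamma$ is the product of the $\beta_i$ around $\gamma$. If this is nonzero, then $\sigma'$ is in the support of $D$, and by \eqref{odd} each product $w_\gamma\in\cC_qh_\gamma$ is odd. So $\tau_V(w_\gamma)$ is a nonzero multiple of $\tr(\beta_\gamma)$, and $h_\gamma$ is in the support of $V$.
\end{proof}

When $L=\Sy_a$, we describe $W$ by the family $(\mu_V)$ of labels of the $D_V$.

\section{Overgroups of subnormalizers}\label{over}

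We use the following fact, which is proved by adding cycles in decreasing order of length.
\begin{itemize}
\item[($*$)] A set of cycles whose lengths divide $p^i$ and add up to at least $p^i$ has a subset whose lengths add up to exactly $p^i$.
\end{itemize}

\begin{lem}\label{sets}
Let $\{1,\dots,n\}=\Delta\sqcup\Delta'$ with $0<|\Delta|\le|\Delta'|$. Let $q$ be the least power of $p$ exceeding $|\Delta|$, and let $r$ be the remainder of $n$ modulo $q$. Then each $g\in\cY(\Sy_n,\Sy_\Delta\times\Sy_{\Delta'})$ preserves a nonempty set $\Theta\subseteq\Delta'$ of size $n-r$ on which all its cycle lengths are divisible by $q$.
\end{lem}

\begin{proof}
The set $\Delta$ is the only $g_p$-invariant set of its size. By ($*$), it contains an invariant set of size $q/p$. So $\Delta'$ contains none, since otherwise we could exchange the two. By ($*$) again, the cycles of $g_p$ in $\Delta'$ of length less than $q$ cover $r'<q/p$ points. Thus $r'$ is the remainder of $|\Delta'|$ modulo $q$, and $r'<|\Delta'|$. As $p$ does not divide $\binom n{|\Delta|}$, adding $|\Delta|$ and $|\Delta'|$ in base $p$ involves no carry. Hence $r=|\Delta|+r'$. Take for $\Theta$ the union of the cycles of $g_p$ of length at least $q$.
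\end{proof}

\begin{lem}\label{blocks}
Let $n=qa$ with integers $q,a>1$, let $K\le\Sy_q$, and let $g\in\cY(\Sy_n,K\wr\Sy_a)$. Then $q$ is a power of $p$, the element $g$ is almost cyclic, and its cycle products lie in $\cY(\Sy_q,K)$.
\end{lem}

\begin{proof}
By Lemma \ref{fix}, $x=g_p$ preserves only one partition into blocks of size $q$. Each cycle of $x$ centralizes $x$, so it preserves this partition. Hence each orbit of $x$ lies inside a block or is a union of blocks.

By ($*$), a block that is a union of several orbits contains an invariant set whose size is the largest power of $p$ less than $q$. If there were two such blocks, exchanging these sets would give a second invariant partition. So there is at most one, and $g$ fixes it. Every other block lies in an orbit of $x$ that is a union of blocks. Therefore $q$ is a power of $p$, and the stabilizer of such a block in $\langle g\rangle$ is transitive on it. So $g$ is almost cyclic.

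Finally, $x$ has one fixed point on $(\Sy_q\wr\Sy_a)/(K\wr\Sy_a)=(\Sy_q/K)^a$. So each cycle product of $x$ has one fixed point on $\Sy_q/K$. It generates the same group as the $p$-part of the cycle product of $g$ on the same block.
\end{proof}

\begin{pro}\label{structure}
Let $H<\Sy_n$ and suppose that $Y=\cY(\Sy_n,H)$ is nonempty. Then one of the following holds, where $q>1$ denotes a power of $p$.
\begin{itemize}
\item[(a)] $H=H_1\times H_2$ with $H_1\le\Sy_\Delta$ and $H_2\le\Sy_{\Delta'}$, for sets $\Delta,\Delta'$ as in Lemma \ref{sets}.
\item[(b)] $p$ is odd, $n\in\{q,q+1\}$, and $Y$ consists of $q$-cycles.
\item[(c)] $n=qa$ with $a>1$, and $H=K\wr L$ with $K\le\Sy_q$ and $L\le\Sy_a$ transitive. Either $L=\Sy_a$, or $p$ is odd, $a=p+1$ and the image in $L$ of each element of $Y$ is a $p$-cycle in $\cY(\Sy_a,L)$.
\end{itemize}
\end{pro}

\begin{proof}
The group $H$ contains a Sylow normalizer $\bN_{\Sy_n}(P)$. So $n\ge p$, and $H$ contains a $p$-cycle and an odd permutation.

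\underline{$H$ intransitive.} Let $H_1$ and $H_2$ be the projections of $H\le\Sy_\Delta\times\Sy_{\Delta'}$, and write $P=P_1\times P_2$. Then $H$ contains $\bN_{H_i}(P_i)$ and the normal closure of $P_i$ in $H_i$. These generate $H_i$ by the Frattini argument, so (a) holds.

\underline{$H$ primitive.} Since $H$ does not contain $\Al_n$, Jordan's theorems \cite[\S3.3]{DM} show that $H$ contains no transposition and that $n\le p+2$. So $p$ is odd and $n\in\{p,p+1\}$. For $g\in Y$, the element $g_p$ is a $p$-cycle, which generates its own centralizer. So (b) holds with $q=p$.

\underline{$H$ transitive and imprimitive.} Take a system of $a$ maximal blocks, of size $q$. Then $H\le K\wr L$, where $K$ is the group induced on a block by its stabilizer and $L$ is the primitive group induced on the blocks. Lemma \ref{blocks} applies to $Y$, and $Y$ maps into $\cY(\Sy_a,L)$. By the primitive case, either $L=\Sy_a$, or $p$ is odd, $a\in\{p,p+1\}$ and the images are $p$-cycles.

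The intersection of $H$ with a factor $K$ of the base group is normal in $K$ and has $p'$-index. So $K_0^a\le H$, where $K_0=\mathbf O^{p'}(K)$. For a Sylow $p$-subgroup $R$ of $\Sy_q$, the group $\bN_{\Sy_q}(R)/R$ is a direct power of $\mathsf C_{p-1}$. By the Frattini argument, $A=K/K_0$ is therefore an abelian $p'$-group. It is trivial if $p=2$, and then (c) holds.

Let $p$ be odd. If every $p$-element of $Y$ is an $n$-cycle, then (b) holds. Otherwise choose a $p$-element $x\in Y$ that is not an $n$-cycle. As $x$ is almost cyclic, its image $\sigma$ is not an $a$-cycle. So $L=\Sy_a$ or $a=p+1$. Let $B$ be the image of $H\cap K^a$ in the $L$-module $A^a$, written additively. Then $(K\wr L)/H\cong A^a/B$ as $H$-sets, so $B$ contains the fixed points of $\sigma$ on $A^a$. Let $I$ be a shortest orbit of $\sigma$. For $\alpha\in A$, the vector $\alpha_I$ with entry $\alpha$ on $I$ and $0$ elsewhere lies in $B$. If $L\ne\Sy_a$, then $|I|=1$. If $L=\Sy_a$, then $B$ contains all $\alpha_{\{i\}}-\alpha_{\{j\}}$, and hence all $|I|\alpha_{\{i\}}$. As $|I|$ is a power of $p$, we get $B=A^a$ in both cases, and (c) holds.
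\end{proof}

\section{Matchings}\label{match}

Everything in this section applies to both the ordinary and the spin case. Let $F,F'\le\Sy_n$ and $Z\subseteq F\cap F'$. A \emph{matching on $Z$} is a bijection $\Gamma$ from a subset of $\cS(F)$ to a subset of $\cS(F')$, together with signs $\varepsilon_V$, such that:
\begin{itemize}
\item[(M1)] $\zeta_{\Gamma V}=\varepsilon_V\zeta_V$ on $Z$, and $\zeta$ vanishes on $Z$ for all modules outside the two subsets;
\item[(M2)] $\Gamma$ preserves $\delta$ and $d$, and in the ordinary case the two subsets are closed under tensoring with $\sgn$ and $\Gamma$ commutes with this operation;
\item[(M3)] for each special $g\in Z$ there is a $V$ such that $V$ and $\Gamma V$ are both critical for $g$.
\end{itemize}
We write $F\sim F'$ on $Z$ if a matching exists. In the ordinary case we can and do take $\varepsilon_{V\otimes\sgn}=\varepsilon_V$.

Matchings can be inverted and restricted to subsets of $Z$. They can be composed, since critical modules are unique. By (P), they pass to direct products. If $F'\le F$, a matching on $Z$ is also a matching on the set of $F'$-conjugates of elements of $Z$. Below, $q>1$ is a power of $p$.

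\begin{lem}\label{young}
Let $w\ge1$ and $0\le r<q$. Then $\Sy_{qw+r}\sim\Sy_{qw}\times\Sy_r$ on the elements whose first component has all cycle lengths divisible by $q$.
\end{lem}

\begin{proof}
Send a label $\lambda$ of weight $w$ to $(\lambda^\circ,\kappa)$, where $\kappa$ is its core and $\lambda^\circ$ has empty core and the same quotient as $\lambda$. Every label of $r$ is a core, so this is a bijection onto the pairs whose first entry has empty core. Lemma \ref{quot} gives (M2) and (M3). In the spin case (M1) is trivial on elements of even order, which disposes of $p=2$. Otherwise \eqref{iter} gives
\[
\zeta^\lambda(q\rho\cup\pi)=s_\lambda s_\kappa s_{\lambda^\circ}\,\zeta^{\lambda^\circ}(q\rho)\,\zeta^\kappa(\pi)\qquad(|\rho|=w),
\]
and shows that labels of weight less than $w$ give zero.
\end{proof}

For a sign $s$ and a label $\mu$, let $\mu^{(s)}=\mu'$ if $s=-1$ and $\mu$ is an ordinary label, and let $\mu^{(s)}=\mu$ otherwise. This operation preserves $d$ and $\delta$, fixes each $[\rho]$, and satisfies
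\begin{equation}\label{twist}
s^{\ell(\rho)}\zeta^\mu(\rho)=s^{|\mu|}\zeta^{\mu^{(s)}}(\rho).
\end{equation}

\begin{lem}\label{wreath}
If $a>1$, then $\Sy_{qa}\sim\Sy_q\wr\Sy_a$ on the almost cyclic elements.
\end{lem}

\begin{proof}
Let $\lambda$ have weight $a$ or $a-1$. Its core $\kappa$ is then empty or a label of $q$ outside $E$. Define a family $\mu$, indexed by the labels of $q$, as follows: $\mu_e=(\lambda^e)^{(s_e)}$ for $e\in E$, $\mu_\kappa=(1)$ if $\kappa\ne\varnothing$, and all other components are empty. (In the spin case with $p=2$ take $s_e=1$.) This is a bijection onto the families of total size $a$ with $\sum_{e\notin E}|\mu_e|\le1$.

Lemmas \ref{quot} and \ref{wr}(i) give (M2); for the sign character use $s_{e'}=(-1)^{q-1}s_e$. Let $g$ be almost cyclic. Its type is $q\rho\cup\pi$, where $\pi$ is its type on the exceptional block, or $\pi=\varnothing$ if there is none. If $g$ is special, then by Lemma \ref{quot}(iii) the image of $[q\rho\cup\pi]$ has $[\rho]$ in position $[(q)]$ and, if $\pi\ne\varnothing$, has $(1)$ in position $[\pi]$. This holds whether or not $[\pi]\in E$. So Lemma \ref{wr}(iii) gives (M3).

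For (M1), we may assume in the spin case that $g$ has odd order, so that $p$ is odd. Labels of weight less than $a-1$ vanish at $g$ by \eqref{iter}. Families outside the image vanish at $g$ by Lemma \ref{wr}(ii), since $\zeta^e(u)=0$ for $e\notin E$. If $\kappa\neq\varnothing=\pi$, both $\lambda$ and $\mu$ vanish at $g$ for the same reasons.

In the remaining cases, either $|\kappa|=|\pi|$ and $\nu=\kappa$ in \eqref{iter}, or $\kappa=\varnothing\ne\pi$ and $\nu$ runs over $E$. Assign the exceptional block, if there is one, to $\nu$. Then \eqref{iter} becomes
\[
\zeta^\lambda(g)=s_\lambda s_\kappa\sum_f\ \prod_\gamma\zeta^{f(\gamma)}(g_\gamma)\prod_{e\in E}s_e^{\ell(\sigma_e)}\zeta^{\lambda^e}(\sigma_e).
\]
Here $f$ runs over the maps from the cycles of $\sigma$ to the labels of $q$ such that the cycles sent to each label $e$ form a permutation $\sigma_e$ of $|\mu_e|$ points. By \eqref{twist} and Lemma \ref{wr}(ii), this is $s_\lambda s_\kappa\prod_es_e^{|\lambda^e|}$ times the value at $g$ of the module $\mu$. The sign does not depend on $g$.
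\end{proof}

\begin{lem}\label{base}
Let $a>1$ and $K\le\Sy_q$, and suppose that $\Sy_q\sim K$ on a union $Z$ of $K$-classes. Then $\Sy_q\wr\Sy_a\sim K\wr\Sy_a$ on the almost cyclic elements of $K\wr\Sy_a$ whose cycle products lie in $Z$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the given matching. Send a family $(\mu_V)$ supported on the domain of $\Gamma$ to the family with $\mu_V^{(\varepsilon_V)}$ in position $\Gamma V$. By Lemma \ref{wr}(ii) and \eqref{twist}, (M1) holds with the sign $\prod_V\varepsilon_V^{|\mu_V|}$. Lemma \ref{wr}(i) gives (M2).

Let $g$ be special, of type $q\rho\cup\pi$ as above. Its cycle products are special, so $\Gamma$ sends their critical modules to critical modules. By Lemma \ref{wr}(iii), the family with $[\rho]$ in position $[(q)]$, and $(1)$ in position $[\pi]$ if $\pi\neq\varnothing$, is critical for $g$, and so is its image.
\end{proof}

The counting argument in the next proof follows the treatment of $p^k$-cycles in \cite{MM}. It uses the McKay theorem \cite{CS}: a finite group and its Sylow $p$-normalizer have equally many irreducible characters of $p'$-degree.

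\begin{lem}\label{cycle}
Let $p$ be odd, $n\in\{q,q+1\}$ and $H\le G=\Sy_n$. If $u\in\cY(G,H)$ is a $q$-cycle, then $G\sim H$ on $\{u\}$.
\end{lem}

\begin{proof}
Let $\hat u$ be the lift of odd order. By Lemma \ref{fix}(ii), it is rational in both $\hat G$ and $\hat H$, and in both groups $\sum_\chi\chi(\hat u)^2=q$. Characters of $p'$-degree do not vanish at $\hat u$.

By Lemma \ref{quot}, the labels of weight $1$ give $q$ characters of $\hat G$ of $p'$-degree, so there are no others. Exactly one of them is fixed by $\sgn$, and it is critical for $u$. Now $H$ contains a Sylow normalizer of $G$. Apply the McKay theorem to $G$ and $H$, to their even subgroups, and to the preimages of these four groups. It follows that $\hat H$ has $q$ characters of $p'$-degree. If $m$ of them are fixed by $\sgn$, then comparing $\hat H_0$ with $\hat G_0$ gives $2m+(q-m)/2=2+(q-1)/2$, so $m=1$.

In both groups, therefore, the characters of $p'$-degree take the values $\pm1$ at $\hat u$, and all others vanish there. By \eqref{const}, any bijection between them that commutes with $\sgn$ gives (M1) and (M2).

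For (M3), let $\psi$ be the character of $\hat H$ of $p'$-degree fixed by $\sgn$, with constituents $\psi^\pm=(\psi\pm\theta)/2$ on $\hat H_0$. As $\psi^\pm(\hat u)$ are algebraic integers, $\theta(\hat u)\ne0$. Take $h\in\hat H\setminus\hat H_0$ and induce $\psi^+$ to a character $\xi$ of $\hat G_0$. Both $\hat u$ and $\hat u^h$ have a single fixed point on $\hat G_0/\hat H_0$, so $\theta(\hat u)=\xi(\hat u)-\xi(\hat u^h)$. Only two irreducible characters of $\hat G_0$ separate $\hat u$ from $\hat u^h$. For them the differences are opposite and have absolute value $\sqrt q$. Hence $|\theta(\hat u)|^2\ge q$, and \eqref{crit} applies.
\end{proof}

\begin{thm}\label{all}
For every $H\le\Sy_n$ we have $\Sy_n\sim H$ on $Y=\cY(\Sy_n,H)$.
\end{thm}

\begin{proof}
We use induction on $n$. We may assume that $H\ne\Sy_n$ and $Y\ne\varnothing$, and we follow the cases of Proposition \ref{structure}.

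\underline{Case (a).} We have $Y\subseteq\cY(\Sy_\Delta,H_1)\times\cY(\Sy_{\Delta'},H_2)$, so $M=\Sy_\Delta\times\Sy_{\Delta'}\sim H$ on $Y$ by induction. It remains to show that $\Sy_n\sim M$ on $\cY(\Sy_n,M)$. Up to $M$-conjugacy, we need only consider the elements for which the set $\Theta$ of Lemma \ref{sets} is one fixed set. On these elements,
\[
\Sy_n\ \sim\ \Sy_\Theta\times\Sy_r\ \sim\ \Sy_\Theta\times\Sy_{\Delta'\setminus\Theta}\times\Sy_\Delta\ \sim\ \Sy_{\Delta'}\times\Sy_\Delta .
\]
The first and last steps come from Lemma \ref{young}. The middle one holds by induction, since $r<n$ and $\Delta$ is still the only $g_p$-invariant set of its size.

\underline{Case (b).} By Lemma \ref{fix}(ii), $Y$ is one $H$-class. Apply Lemma \ref{cycle}.

\underline{Case (c).} By induction, $\Sy_q\sim K$ on $\cY(\Sy_q,K)$. Lemmas \ref{blocks}, \ref{wreath} and \ref{base} give $\Sy_n\sim\Sy_q\wr\Sy_a\sim K\wr\Sy_a$ on $Y$.

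Suppose that $L\ne\Sy_a$, so that $a=p+1$. We must show that $K\wr\Sy_a\sim K\wr L$ on $Y$. Up to $H$-conjugacy, all elements of $Y$ have the same image $\sigma$, a $p$-cycle which we may take to fix the last point. Let $L_1$ be the stabilizer of that point in $L$. Then $\Sy_p/L_1\cong\Sy_a/L$, so $\sigma\in\cY(\Sy_p,L_1)$.

The tuples fixed by $\sigma$ are the $(V,\dots,V,V')$, and no two of them are conjugate. So the sum in Lemma \ref{wr}(ii) has at most one term. The stabilizers of such a tuple are $\Sy_{p+1}$ and $L$ if $V=V'$, and $\Sy_p$ and $L_1$ otherwise. Lemma \ref{cycle} provides ordinary and spin matchings on $\{\sigma\}$ for both pairs. Keep the tuple and apply the appropriate matching to $D_V$. Parts (ii), (i) and (iii) of Lemma \ref{wr} give (M1), (M2) and (M3), respectively. The critical modules of $K$ needed for (M3) are supplied by the matching $\Sy_q\sim K$.
\end{proof}

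\section{Proofs of the main results}\label{main}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $H$ is proper and that $\cY(G,H)\ne\varnothing$. Then $H$ contains the centre, so we change notation and let $H<G=\Sy_n$ and $Y=\cY(G,H)$. The group $H$ contains an odd permutation. The sets attached to $(\hat G,\hat H)$ and $(\hat G_0,\hat H_0)$ are the preimage $\hat Y$ of $Y$ and $\hat Y\cap\hat G_0$. We treat ordinary and spin characters separately, using the matching $\Gamma$ of Theorem \ref{all}.

For $F\in\{G,H\}$ and $V\in\cS(F)$, let $\chi$ and $\theta_V$ be as in \S\ref{super}. Put $\varphi_V=\chi$ in the ordinary case and $\varphi_V=(\chi+\chi\sgn)/2$ in the spin case. Then $\varphi_{\Gamma V}=\varepsilon_V\varphi_V$ on $\hat Y$, and $\varphi$ vanishes on $\hat Y$ for unmatched modules. In the spin case this follows from \eqref{const} if $g$ has odd order, and it is trivial if $g$ is an odd permutation. For any other $g\in Y$, the two lifts are conjugate in $\hat G$, hence in $\hat H$ because $\bC_G(g)\le H$, so all values are zero.

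We claim that $\theta_{\Gamma V}=\pm\theta_V$ on $\hat Y$, with a constant sign, and that $\theta$ vanishes on $\hat Y$ for unmatched modules. Let $g\in Y$ and put $S_F=\sum_V|\theta_V(\hat g)|^2$. If $g$ is even, then
\[
S_F=2\sum_{\psi\in\Irr(\hat F_0)}|\psi(\hat g)|^2-\sum_{\chi\in\Irr(\hat F)}|\chi(\hat g)|^2 .
\]
If $g$ is odd, then $S_F$ is $0$ in the ordinary case and $\sum_\chi|\chi(\hat g)|^2$ in the spin case. By column orthogonality, these sums depend only on the centralizers of $g$ and $\hat g$. So $S_G=S_H$.

If $g$ is not special, then $S_G=0$ and every $\theta$ vanishes at $\hat g$. If $g$ is special, take $V$ as in (M3). By \eqref{crit},
\[
|\theta_{\Gamma V}(\hat g)|^2=|\theta_V(\hat g)|^2=S_G=S_H,
\]
so all other $\theta$ vanish at $\hat g$. The functions $\theta_V$ and $\theta_{\Gamma V}$ change by the same signs under $\hat H$-conjugation and under multiplication by $z$. Hence their ratio is constant on the preimage of $g^H=g^G\cap Y$. This class contains $g^{-1}$, so the ratio is real, and therefore equal to $\pm1$. This proves the claim. Each $\theta$ is defined only up to sign, so we may assume that $\theta_{\Gamma V}=\varepsilon_V\theta_V$ on $\hat Y$.

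If $\chi=\chi\sgn$, then $V$ contributes the irreducible character $\varphi_V$ of $\hat F$ and the irreducible characters $(\varphi_V\pm\theta_V)/2$ of $\hat F_0$. Otherwise it contributes $\varphi_V$ (ordinary case) or $\varphi_V\pm\theta_V/\sqrt2$ (spin case) to $\hat F$, and the restriction of $\varphi_V$ to $\hat F_0$. All irreducible characters arise in this way. The only repetition is that, in the ordinary case, $V$ and $V\otimes\sgn$ have the same restriction.

By (M2), $V$ and $\Gamma V$ fall under the same alternative. Replacing $V$ by $\Gamma V$ in these expressions, and discarding the characters that vanish on the set in question, we obtain bijections satisfying (II). They satisfy (I) by \eqref{const}, because $\Gamma$ preserves $d$ and $p$ does not divide $|G:H|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $H\ne G$. Theorem \ref{B} covers $\Sy_n$ and its double covers.

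Let $G=\Al_n$. We show that $H=H^*\cap\Al_n$ for a subgroup $H^*\le\Sy_n$ containing an odd permutation. If $\bC_{\Sy_n}(x)\not\le\Al_n$, take $H^*=H\bC_{\Sy_n}(x)$. Otherwise $p$ is odd and the cycle lengths of $x$ are distinct powers of $p$. Then $x$ lies in a unique Sylow $p$-subgroup $P$ of $\Sy_n$ by \cite[Theorem 4.2]{MMM}, so $H=\bN_{\Al_n}(P)$, and we take $H^*=\bN_{\Sy_n}(P)$. Thus Theorem \ref{B} covers $\Al_n$ and its double cover.

Finally, let $n\in\{6,7\}$ and let $Z=\mathbf Z(G)$ have order $3$ or $6$, with subgroup $Z_3$ of order $3$. The characters trivial on $Z_3$ have been dealt with. So we fix $\omega\in\Irr(Z)$ nontrivial on $Z_3$, and compare the characters over $\omega$ of the two groups $F\in\{G,H\}$. Let $P$ be a Sylow $p$-subgroup of $H$.

A double transposition in $\Sy_6$ or $\Sy_7$, or a $3$-cycle in $\Sy_7$, preserves at least two subsets of each size from $1$ to $n-1$. A double transposition in $\Sy_6$ also preserves at least two partitions into pairs. By Proposition \ref{structure} applied to $H^*$, none of these is the image of the $p$-part of an element of $Y$.

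\underline{Case $p=3$.} The image of each $g\in Y$ has order $3$, and its centralizer in $\Al_n$ has order $9$. By transfer $Z_3\le P'$, so $P$ is extraspecial of order $27$. Hence $g$ is $H$-conjugate to every element of $gZ_3$, and all characters of $F$ over $\omega$ vanish on $Y$.

\underline{Case $p=2$.} The set $Y$ consists of the $H$-conjugates of the elements of $uZ$, where $u\in P$ has an image with a $4$-cycle and a $2$-cycle. This image generates its centralizer in $\Al_n$, so $\sum|\chi(u)|^2=4$, the sum being over the characters of $F$ over $\omega$.

If $\omega$ has order $3$, we may assume that $|Z|=3$. Then $u$ is real of order $4$, so $\chi(u)$ is an integer congruent to $\chi(1)$ modulo $2$. Inducing $1\times\omega$ from $P\times Z$ shows that some $\chi$ has odd degree. So exactly four characters are nonzero at $u$, and they have odd degree and value $\pm1$.

If $\omega$ has order $6$, then $P$ is generalized quaternion of order $16$ and $u$ has order $8$. We have $\chi_P=a\psi_1+b\psi_2$, where $\psi_1,\psi_2$ are the faithful irreducible characters of $P$. So $\chi(u)=\pm(a-b)\sqrt2$ and $\chi(1)=2(a+b)$. Thus exactly two characters are nonzero at $u$, and they have $\chi(1)_2=2$ and value $\pm\sqrt2$. For either order of $\omega$, any bijection satisfies (I) and (II).

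\underline{Case $p\ge5$.} Here $|P|=p$, $H=\bN_G(P)$, $\bC_G(P)=P\times Z$ and $Y=(P\setminus\{1\})Z$. We apply Brauer's theory for Sylow subgroups of order $p$ \cite[Chapter 11]{N}. The characters of $F$ over $\omega$ that do not vanish on $Y$ have $p'$-degree and form one block. Of these, $|H:PZ|$ are constant and equal to $\pm1$ on $P\setminus\{1\}$. The others correspond bijectively to the $H$-orbits on $\Irr(P)\setminus\{1\}$, and each agrees on $P\setminus\{1\}$, up to a sign, with the sum over its orbit. This description is the same for $G$ and $H$, which gives the bijection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $y\in Y$ be a $p$-element and put $C=\bC_G(y)=\bC_H(y)$. Then $yv\in Y$ for all $p$-regular $v\in C$, so (II) gives $d^y_{\Gamma(\chi)\phi}=\varepsilon_\chi d^y_{\chi\phi}$ for every irreducible Brauer character $\phi$ of $C$.

As $\chi\in\Irr^Y(G)$, we can choose $y$ and $\phi$ so that these numbers are nonzero. Let $e$, $b$ and $B$ be the blocks of $\phi$, $\Gamma(\chi)$ and $\chi$. Brauer's second main theorem gives $e^H=b$ and $e^G=B$, so $b^G=B$.

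Let $(D,f)$ be a maximal $B$-Brauer pair containing $(\langle y\rangle,e)$. We have $D\le\Sub_G(y)\le H$, and $\bC_G(Q)\le H$ whenever $\langle y\rangle\le Q\le D$. So the same inclusion of Brauer pairs holds in $H$, and $D$ lies in a defect group of $b$. The defect of $b$ is at most that of $b^G$, so $D$ is a defect group of both blocks. Heights are then preserved by (I).
\end{proof}

\end{document}
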